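\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{Thm}{Theorem}
\newtheorem{Lm}{Lemma}

\begin{document}

\begin{center}
\large{\bf MOMENTS OF CRITICAL AND SUBCRITICAL CATALYTIC BRANCHING
PROCESSES WITH ARBITRARY MOTION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip1cm

\begin{abstract}
We consider a catalytic branching process with finitely many
catalysts, driven by an arbitrary irreducible Markov chain. For
general chains, many of the known asymptotic formulae for its
critical and subcritical moments have a zero leading coefficient. We
find the true orders without assuming symmetry, homogeneity or
regular variation. In the critical regime the $n$-th moment of the
population size is of order $(t/\ell(t))^{2n-1}$ for a transient
chain and $(t/\ell(t))^{n-1}$ for a recurrent one, where $\ell$ is a
truncated mean return time. In the subcritical regime every moment is
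of the order of the first one. We also give asymptotic equivalents.
In the critical regime they hold for every chain, pointwise for the
total number of particles and in the time average for the local
numbers. The local ones hold pointwise for reversible chains and for
chains with bounded rates, but not in general. The proofs rest on a
sharp convolution inequality for nonnegative semigroups.

\vskip0,5cm {\it Keywords and phrases}: catalytic branching process,
moment analysis, critical and subcritical regimes, ratio limit
theorem, last exit decomposition.

\vskip0,5cm 2020 {\it AMS classification}: 60J80, 60J27, 60K05.
\end{abstract}

\section{Introduction}

A \emph{catalytic branching process} (CBP) is a population of
particles which wander over a finite or countable set $S$ and
reproduce only on a finite subset $W=\{w_1,\ldots,w_N\}$. We use the
setting of E.Vl.~Bulinskaya \cite{B15}. Outside $W$ a particle follows
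an irreducible non-explosive Markov chain $\eta$ with conservative
generator $Q=(q(x,y))$. At $w_k$ it waits an exponential time of rate
$\beta_k>0$. Then, with probability $\alpha_k\in[0,1)$, it is replaced
by $\xi_k$ particles at $w_k$, and otherwise it jumps as $\eta$ would.
Different particles evolve independently. Put
$f_k(s):={\sf E}s^{\xi_k}$. We suppose that all $f_k'(1)$ are finite
and that reproduction does occur, i.e.
$\alpha_k{\sf P}(\xi_k\geq2)>0$ for some $k$.

Let $\mu(t;y)$ be the number of particles at $y$ at time $t$, and
$\mu(t)$ their total number. Their $n$-th factorial moments, for one
ancestor at $x$, are denoted by $m_n(t;x,y)$ and $M_n(t;x)$. In
\cite{B15} a CBP is called supercritical, critical or subcritical when
the Perron root $\rho(D)$ of an $N\times N$ matrix $D$, recalled below,
is greater than, equal to or less than $1$. Theorem~1 of \cite{B15}
gives the exact growth of the moments for $\rho(D)>1$, and states that
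$$
\begin{array}{lll}
m_n=(b_n+o(1))t^{n-1},&M_n=(B_n+o(1))t^{2n-1}&\mbox{if }\rho(D)=1,\\
m_n=o(1),&M_n=C_n+o(1)&\mbox{if }\rho(D)<1.
\end{array}
$$
Here $b_n=B_n=0$ if some travel time between catalysts has infinite
mean, and $B_n=C_n=0$ for every recurrent chain. In all these cases,
and for the subcritical local numbers, the order of the moments is
left open.

Sharper results have relied on special features of the model. For
symmetric random walks on ${\bf Z}^d$ with one catalyst, all moments
were found in \cite{ABY98,AB00} for jumps of finite variance, and by
A.~Rytova and E.~Yarovaya \cite{RY20} for jumps with power tails; see
also \cite{B13}. The related critical Bellman--Harris processes were
treated in \cite{VT17} under regular variation assumptions. L.~D\"oring
and M.~Roberts \cite{DR13} allowed a general chain and one catalyst.
For mean offspring number one, they compared the total moments with
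those of the local time. In the remaining infinite-mean cases their
results are mainly qualitative. The general theory of
\cite{GHK22,DH25} assumes a Perron--Frobenius type expansion of the
mean semigroup, which is not available here. For finer results in the
supercritical regime see \cite{B15b,KY19}.

Our purpose is to treat the open cases for an arbitrary chain and any
number of catalysts. Theorem~\ref{T:order} gives the orders of the
moments, and Theorem~\ref{T:equiv} gives asymptotic equivalents.

Higher moments are convolutions of products of lower ones, and the
usual method evaluates these convolutions from the power asymptotics
of the first moment. A general chain has no such asymptotics. We use
instead the inequality
\begin{equation}\label{key}
\int_0^tu(t-s)u(s)^2\,ds\leq2u(t)\int_0^tu(s)^2\,ds,
\end{equation}
which holds for a diagonal entry $u$ of the mean semigroup, and in
particular for the return probability of any such chain. We have not
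found it in the literature. Its proof combines a last exit
decomposition with an integration over level sets, as in Doob's
maximal inequality. The other tools are classical: Doob's transform,
Erickson's estimate of the renewal function \cite{E73}, and the ratio
limit arguments of Orey and Kingman \cite{O61,KO64}.

Section~\ref{s:chain} deals with the first moments by means of an
auxiliary Markov chain. Section~\ref{s:ineq} contains (\ref{key}) and
two companion inequalities. The theorems are stated and proved in
Section~\ref{s:moments}. Section~\ref{s:appl} gives explicit rates
and a counterexample.

\section{Auxiliary Markov chain}\label{s:chain}

Asymptotic relations refer to $t\to\infty$, and $f\asymp g$ means that
$f/g$ eventually stays between two positive constants. The positive
constants $c,C$ may depend on the model and on $n,x,y$, but not on
time. We write $*$ for convolution on $[0,\infty)$ and
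$\|\cdot\|_{p,t}$ for the norm of $L^p[0,t]$.

Let $F_{i,j}(t)$ be the probability that $\eta$, having just left
$w_i$, next visits $W$ at $w_j$ and does so within time $t$. Let
$F^*_{i,j}$ be its Laplace--Stieltjes transform. The matrix
$D(\lambda)$ has entries
$$
d_{i,j}(\lambda)=\frac{\beta_i}{\lambda+\beta_i}
\left(\delta_{i,j}\alpha_if_i'(1)+(1-\alpha_i)F^*_{i,j}(\lambda)\right),
$$
and $D:=D(0)$. It is irreducible because $\eta$ is.

Let $X$ be the chain whose generator $\widetilde Q$ is obtained from $Q$
by rescaling each row $w_k$ to the exit rate $(1-\alpha_k)\beta_k$.
Put $\gamma(w_k):=\alpha_k\beta_k(f_k'(1)-1)$ and $\gamma:=0$ outside
$W$. By the many-to-one formula, the mean number of particles in
$B\subset S$ equals
$$
P_t(x,B):={\sf E}_x\left[e^{\int_0^t\gamma(X_s)\,ds};\,X_t\in B\right].
$$
Thus $P_t(x,y)=m_1(t;x,y)$ is a semigroup of matrices whose entries are
continuous in $t$ and positive for $t>0$, and
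\begin{equation}\label{M1}
M_1(t;x)=P_t(x,S)=1+\sum_{k}\gamma(w_k)\int_0^tP_s(x,w_k)\,ds.
\end{equation}
Fix $w:=w_1$ and set
$$
u(t):=P_t(w,w),\qquad U(t):=\int_0^tu(s)\,ds,\qquad
V(t):=\int_0^tu(s)^2\,ds.
$$
The semigroup property gives
\begin{equation}\label{compare}
P_{t+2}(x,y)\geq c\,u(t),\qquad P_t(x,y)\leq C\,u(t+2),\qquad t\geq0.
\end{equation}
Since $u$ is supermultiplicative, $\nu:=\lim t^{-1}\log u(t)$ exists
and $u(t)\leq e^{\nu t}$. Hence $P_t(x,y)\leq Ce^{\nu t}$ and
$t^{-1}\log P_t(x,y)\to\nu$. Counting successive arrivals and births
in $W$, we get
\begin{equation}\label{laplace}
\int_0^\infty e^{-\lambda t}P_t(w_i,w_j)\,dt=
\frac1{\lambda+\beta_j}\sum_{r\geq0}\left(D(\lambda)^r\right)_{i,j},
\qquad\lambda>-\min_k\beta_k,
\end{equation}
where both sides may be infinite. So $u$ and $\nu$ are determined by
$D(\cdot)$.

Let $\rho(D)<1$. By (\ref{M1})--(\ref{laplace}), each $P_\cdot(x,y)$
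is integrable and $M_1(t;x)$ has a finite limit. In particular
$P_\cdot(x,y)$ is bounded, $V(\infty)<\infty$ and $\nu\leq0$. If $\eta$
is transient, the limit is positive, as the ancestor may avoid
branching forever. If $\eta$ is recurrent, then for every $z$ the
number $\int_0^\infty P_s(z,w)\,ds$ is a convex combination of its
values at $z=w_1,\ldots,w_N$. Multiplying by $P_t(x,z)$ and summing
over $z$, we obtain
\begin{equation}\label{subM1}
M_1(t;x)\asymp\int_t^\infty P_s(x,w)\,ds\to0.
\end{equation}

We turn to the critical regime. Let $\tau$ be the time of the first
return of $\eta$ to $w$, the initial sojourn included, and put
$$
\ell(t):={\sf E}_w\left[\min(\tau,t);\,\tau<\infty\right].
$$
Take the positive right eigenvector $(\psi(w_j))$ of $D$ with
$\psi(w)=1$, and extend it to $S$ by
$\psi(x):=\sum_j{\sf P}_x(\eta\mbox{ first visits $W$ at }w_j)\psi(w_j)$.

\begin{Lm}\label{L:Y}
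If $\rho(D)=1$, then $P_t(x,y)\psi(y)/\psi(x)$ is the transition
function of an irreducible recurrent chain $Y$. Moreover, $u\leq1$,
$U(\infty)=\infty$, $\nu=0$ and
$$
U(2t)\leq2U(t),\qquad V(2t)\leq2V(t),\qquad U(t)\asymp t/\ell(t).
$$
\end{Lm}

{\sc Proof.} The definition of $\psi$ says that
$(\widetilde Q+\gamma)\psi=0$. So the matrix with entries
$(\widetilde Q+\gamma)(x,y)\psi(y)/\psi(x)$ is a conservative generator.
Summation over jump paths shows that its minimal chain $Y$ has the
stated transition function. From any $x\notin W$ this chain reaches
$W$ in finitely many jumps with probability
$\sum_j{\sf P}_x(\eta\mbox{ first visits $W$ at }w_j)\psi(w_j)/\psi(x)=1$.
As $W$ is finite, $Y$ is recurrent and non-explosive. Since $u$ is its
return probability, we get $u\leq1$, $U(\infty)=\infty$ and $\nu=0$.
The strong Markov property at the first time after $t$ spent at $w$
gives $U(2t)\leq2U(t)$. The same argument for two independent copies
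of $Y$ gives $V(2t)\leq2V(t)$.

Define $\ell_Y$ for $Y$ as $\ell$ was defined for $\eta$. Let $n(t)$ be
the mean number of sojourns of $Y$ at $w$ begun in $[0,t]$. Wald's
identity for the cycle lengths truncated at $t$ yields
$t\leq n(t)\ell_Y(t)\leq2t$, cf. \cite{E73}. The mean number of
departures from $w$ is a constant multiple of $U(t)$ and lies between
$n(t)-1$ and $n(t)$. Hence $U\asymp t/\ell_Y$.

For both $\eta$ and $Y$, a passage from $w_i$ to the next catalyst $w_j$
is possible exactly when $F_{i,j}(\infty)>0$. It then consists of an
exponential sojourn and a travel time with distribution function
$F_{i,j}/F_{i,j}(\infty)$. The number of passages before the return to
$w$ has finite mean, and every possible passage occurs with positive
probability in a finite cycle. Since $\min(\cdot,t)$ is increasing and
subadditive, both $\ell(t)$ and $\ell_Y(t)$ are of order
$1+\sum_{i,j}\int\min(s,t)\,dF_{i,j}(s)$. $\square$

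Define $\pi$ by requiring that $\pi\psi$ be the invariant measure of $Y$
with $\pi(w)=1$. Then $P_t\psi=\psi$ and $\pi P_t=\pi$. Splitting a
path of $Y$ at its first entrance to $w$ and its last exit from $w$,
we get
\begin{equation}\label{split}
P_\cdot(x,y)=R_{x,y}+\Lambda_{x,y}*u.
\end{equation}
Here $R_{x,y}\geq0$ comes from the paths avoiding $w$, so it is bounded
and integrable. The measure $\Lambda_{x,y}$ has mass $\psi(x)\pi(y)$,
because the invariant measure of $Y$ is proportional to the mean
occupation measure of a cycle.

\begin{Lm}\label{L:ratio}
Let $\rho(D)=1$. Let $p=1$, or let $p=2$ and $V(\infty)=\infty$. For
every measure $\Lambda$ on $[0,\infty)$ of finite mass $|\Lambda|$,
$$
\bigl\|\Lambda*P_\cdot(x,y)-|\Lambda|\psi(x)\pi(y)u\bigr\|_{p,t}
=o(\|u\|_{p,t}).
$$
Further, $M_1(t;x)\sim\psi(x)M_1(t;w)$. If $\eta$ is recurrent, then
$M_1(t;w)\asymp1$. If $\eta$ is transient, then
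$M_1(t;w)\sim\kappa U(t)$, where $\kappa:=\sum_k\pi(w_k)e_k>0$ and
$e_k:=(1-\alpha_k)\beta_k\bigl(1-\sum_jF_{k,j}(\infty)\bigr)$.
\end{Lm}

{\sc Proof.} By (\ref{split}), it suffices to compare $\Lambda*u$ with
$u$ for a probability measure $\Lambda$. Let $\Theta_j$ be the law of
the $j$-th return of $Y$ to $w$. It has a gamma convolution factor of
shape $j$ and fixed rate, made of the sojourns at $w$. Therefore the
total variation $\varepsilon_j$ of $\Theta_j-\Lambda*\Theta_j$ tends to
$0$ as $j\to\infty$. The function $u-\Theta_j*u$ accounts for the first
$j$ sojourns only, so it is bounded and integrable. Thus
$\|u-\Lambda*u\|_{p,t}\leq C_j+\varepsilon_j\|u\|_{p,t}$, and the first
claim follows.

If $\eta$ is recurrent, $\psi$ is bounded away from $0$ and $\infty$.
Hence so is $M_1(t;x)/\psi(x)={\sf E}_x[1/\psi(Y_t)]$. Put
$g:=M_1(\cdot;w)$. Then $g=\Theta_j*g+o(1)$ and
$M_1(\cdot;x)/\psi(x)=\Lambda*g+o(1)$, where $\Lambda$ is the law of the
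time at which $Y$ first hits $w$ from $x$. It remains to note that
$\limsup|g-\Lambda*g|\leq\varepsilon_j\sup g$ for every $j$.

Let $\eta$ be transient, so that some $e_k$ is positive. The particles
which at time $t$ are in $W$, or will reach it later, have mean number
at most $CP_t\psi(x)=C\psi(x)$. Every other particle, except possibly
the ancestor, has left $W$ for good. Such departures from $w_k$ occur
at rate $e_k$. Thus $M_1(t;x)=\sum_ke_k\int_0^tP_s(x,w_k)\,ds+O(1)$,
and the first claim with $p=1$ applies. $\square$

For some pointwise statements we need the following condition.
\begin{center}
(R)\quad The chain $\eta$ is reversible, or $\sup_x|q(x,x)|<\infty$.
\end{center}
It holds for every space-homogeneous random walk. The next lemma
adapts the arguments of \cite{O61,KO64}.

\begin{Lm}\label{L:R}
Let $\rho(D)\leq1$ and let {\rm(R)} hold. Then $P_t(x,y)\asymp u(t)$ and
\begin{equation}\label{shift}
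P_{t-s}(x,y)/P_t(x,y)\to e^{-\nu s}
\end{equation}
locally uniformly in $s\geq0$. If $\rho(D)=1$, then
$P_t(x,y)\sim\psi(x)\pi(y)u(t)$. If $\eta$ is reversible, then $u$ is
nonincreasing.
\end{Lm}

{\sc Proof.} Suppose that the rates are bounded. Choose $q$ so that the
nonnegative matrix $J:=\widetilde Q+\gamma+qI$ has a positive diagonal,
and put $r:=\lim_jJ^j(w,w)^{1/j}$. Supermultiplicativity and
irreducibility give $J^j(x,y)\leq Cr^j$. From $P_t=e^{-qt}e^{tJ}$ we
get $\nu=r-q$ and
$$
e^{-\nu t}P_t(x,y)=\sum_{j\geq0}e^{-rt}\frac{(rt)^j}{j!}\,
\frac{J^j(x,y)}{r^j}.
$$
The left side is $e^{o(t)}$. The terms with $|j-rt|>\varepsilon t$ have
an exponentially small sum, also when the Poisson weights are taken at
$t-s$. For the other terms, the ratio of the weights at $t-s$ and at
$t$ is $e^{rs}(1-s/t)^j=e^{O(\varepsilon s)}(1+o(1))$. This proves
(\ref{shift}), and (\ref{compare}) then gives $P_t(x,y)\asymp u(t)$.

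If $\eta$ is reversible, so is $X$, and $P_t$ is self-adjoint in
$\ell^2$ of the reversing measure. By the spectral theorem,
$P_t(x,y)=\int e^{\lambda t}\omega_{x,y}(d\lambda)$ with
$\omega_{x,x}\geq0$ and $|\omega_{x,y}|\leq C(\omega_{x,x}+\omega_{y,y})$.
The right endpoint of the support of each $\omega_{x,x}$ is $\nu\leq0$.
Hence $u$ is nonincreasing and (\ref{shift}) holds for $x=y$. By
(\ref{compare}), $P_t(x,y)\asymp u(t)$. Finally,
$$
|e^{\nu s}P_{t-s}(x,y)-P_t(x,y)|\leq C\sum_{z\in\{x,y\}}
\left(e^{\nu s}P_{t-s}(z,z)-P_t(z,z)\right)=o(u(t)).
$$

Let $\rho(D)=1$. By (\ref{split}) and Fatou's lemma,
$\liminf P_t(x,y)/u(t)\geq\psi(x)\pi(y)$ for all $x,y$. On the other hand,
$$
\sum_{x,y}P_1(w,x)\frac{P_t(x,y)}{u(t)}P_1(y,w)=\frac{u(t+2)}{u(t)}
\to1=\sum_{x,y}P_1(w,x)\psi(x)\pi(y)P_1(y,w).
$$
Fatou's lemma for all terms but one gives the matching upper limit for
that term. $\square$

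\section{Convolution inequalities}\label{s:ineq}

The next lemma uses only the semigroup property, nonnegativity and
continuity in time.

\begin{Lm}\label{L:ineq}
Let $x,z\in S$, $B\subset S$ and $0\leq t_0<t$. Put $g(s):=P_s(z,B)$ and
$v(s):=P_s(z,z)$. Then
\begin{eqnarray}
\int_{t_0}^tP_{t-s}(x,z)g(s)^2\,ds&\leq&
2P_t(x,B)\,\|g\|_{L^2[t_0,t]}\,\|v\|_{2,t},\label{ineq2}\\
\int_{t_0}^tP_{t-s}(x,z)g(s)^2\,ds&\leq&
2P_t(x,B)\,\|g\|_{L^\infty[t_0,t]}\,\|v\|_{1,t}.\label{ineq1}
\end{eqnarray}
For $p>1$ and any continuous $h\geq0$, with $C_p$ depending on $p$ only,
\begin{equation}\label{hardy}
\bigl(u*(u*h)^p\bigr)(t)\leq C_pU(t)^p\,(u*h^p)(t).
\end{equation}
\end{Lm}

Inequality (\ref{key}) is a special case of (\ref{ineq2}). The example
$u(t)=e^{-t}$ shows that the constant $2$ is best possible.

{\sc Proof.} Fix $L\in{\bf N}$ and $\delta:=t/L$. For $0\leq i\leq L$
put $b_i:=P_{t-i\delta}(x,z)$, $g_i:=g(i\delta)$ and $v_i:=v(i\delta)$.
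Let $m:=P_t(x,B)$ and $I:=\{i:i\delta\geq t_0\}$. We prove the
inequalities for sums, and the lemma follows by convergence of Riemann
sums as $L\to\infty$. Paths are indexed by the number of remaining
steps, and the weight of a path is the product of the corresponding
entries of $P_\delta$. Let $E\subset\{0,\ldots,L\}$.

For $j\in E$, let $\lambda_j$ be the total weight of the paths
$(x_j,\ldots,x_0)$ with $x_j=z$, $x_0\in B$, and $x_i\neq z$ for all
$i\in E$, $i<j$. Decompose a path at its last visit to $z$ with index
in $E$. This gives
$$
g_i=\sum_{j\in E,\,j\leq i}v_{i-j}\lambda_j\quad(i\in E),\qquad
m\geq\sum_{j\in E}b_j\lambda_j.
$$
Take $E=\{i\in I:b_i>\theta\}$. Then $\sum\lambda_j\leq m/\theta$, and
Minkowski's inequality yields
$\sum_{i\in E}g_i^2\leq(m/\theta)^2\sum_iv_i^2$. Therefore
$$
\sum_{i\in I}b_ig_i^2\leq\int_0^\infty\min\Bigl(\sum_{i\in I}g_i^2,\,
\frac{m^2}{\theta^2}\sum_iv_i^2\Bigr)d\theta
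=2m\Bigl(\sum_{i\in I}g_i^2\Bigr)^{1/2}\Bigl(\sum_iv_i^2\Bigr)^{1/2},
$$
which proves (\ref{ineq2}).

Next, for $j\in E$, let $\lambda_j'$ be the total weight of the paths
$(x_L,\ldots,x_j)$ with $x_L=x$, $x_j=z$, and $x_i\neq z$ for all
$i\in E$, $i>j$. Decomposition at the first visit to $z$ with index in
$E$ gives
\begin{equation}\label{first}
b_i\geq\sum_{j\in E,\,j\geq i}\lambda'_jv_{j-i},\qquad
m\geq\sum_{j\in E}\lambda_j'g_j,
\end{equation}
with equality in the first relation for $i\in E$. Hence
$\sum_{i\in E}b_i\leq\bar v\sum\lambda_j'$, where $\bar v:=\sum_iv_i$.
For $E=\{i\in I:g_i>\theta\}$ this is at most $\bar vm/\theta$.
Multiplying by $2\theta$ and integrating over $0<\theta<\max_Ig_i$, we
obtain (\ref{ineq1}).

Finally, let $x=z=w$. For a nonnegative sequence $(h_i)$ put
$(Kh)_j:=\sum_{i\leq j}v_{j-i}h_i$ and $E:=\{j:(Kh)_j>\theta\}$. By
(\ref{first}),
$\sum_ib_ih_i\geq\sum_{j\in E}\lambda_j'(Kh)_j\geq\theta\sum\lambda_j'$.
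So $\sum_{i\in E}b_i\leq\bar v\theta^{-1}\sum_ib_ih_i$. Thus, for the
measure $(b_i)$, the operator $K$ has weak type $(1,1)$ with constant
$\bar v$. Its norm on $L^\infty$ is also at most $\bar v$. By the
Marcinkiewicz interpolation theorem,
$\sum b_i(Kh)_i^p\leq C_p\bar v^p\sum b_ih_i^p$, which gives
(\ref{hardy}). $\square$

\section{Moment analysis of CBP}\label{s:moments}

Let $n\geq2$ and ${\sf E}\xi_k^n<\infty$ for all $k$. Put
$$
H_{n,k}(z_1,\ldots,z_{n-1}):=\alpha_k\beta_k\sum_{r=2}^n
\frac{f_k^{(r)}(1)}{r!}
\sum_{\substack{i_1,\ldots,i_r>0\\ i_1+\ldots+i_r=n}}
\frac{n!}{i_1!\cdots i_r!}\,z_{i_1}\cdots z_{i_r}.
$$
Let $a_{n,k}(s;y)$ be the value of $H_{n,k}$ at $z_i=m_i(s;w_k,y)$, and
$A_{n,k}(s)$ its value at $z_i=M_i(s;w_k)$. Classify the ordered
$n$-tuples of distinct particles by the branching event at which their
lines of descent first separate. This gives the familiar equations
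(cf. \cite{AB00,DR13})
\begin{equation}\label{moments}
m_n(\cdot;x,y)=\sum_kP_\cdot(x,w_k)*a_{n,k}(\cdot;y),\qquad
M_n(\cdot;x)=\sum_kP_\cdot(x,w_k)*A_{n,k}.
\end{equation}
In particular, all these functions are finite and continuous. The
ordinary $n$-th moment is a linear combination of the first $n$
factorial moments with positive coefficients, the first and the last
being $1$.

We now introduce the quantities appearing in the equivalents. For
$n\geq2$ set
$$
c_{n,k}(y):=\int_0^\infty e^{-\nu s}a_{n,k}(s;y)\,ds,\qquad
C_{n,k}:=\int_0^\infty e^{-\nu s}A_{n,k}(s)\,ds.
$$
These integrals will be finite wherever they are used. For a critical
CBP put
$$
\sigma_k:=\alpha_k\beta_kf_k''(1)\psi(w_k)^2,\qquad
\sigma:=\sum_k\pi(w_k)\sigma_k>0.
$$
Let $(\varphi_n)$ and $(\Phi_n)$ be the solutions of the scalar recursion
\begin{equation}\label{rec}
z_n=\frac\sigma2\sum_{r=1}^{n-1}\binom nr\,u*(z_rz_{n-r}),\qquad n\geq2,
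\end{equation}
which start from $\varphi_1:=u$ and $\Phi_1:=M_1(\cdot;w)$. Finally, define
$$
\overline m_n(t;x,y):=\left\{\begin{array}{ll}
\psi(x)\pi(y)^n\varphi_n(t)&\mbox{if }V(\infty)=\infty\mbox{ or }n=1,\\[1mm]
\psi(x)u(t)\sum_k\pi(w_k)c_{n,k}(y)&\mbox{otherwise.}
\end{array}\right.
$$

\begin{Thm}\label{T:order}
Let $n\in{\bf N}$, $x,y\in S$, and ${\sf E}\xi_k^n<\infty$ for all $k$.
\begin{enumerate}
\item If $\rho(D)=1$, then $U(t)\asymp t/\ell(t)$ and
\begin{equation}\label{T1a}
{\sf E}_x\mu(t)^n\sim M_n(t;x)\asymp\left\{\begin{array}{ll}
U(t)^{2n-1}&\mbox{for transient }\eta,\\
U(t)^{n-1}&\mbox{for recurrent }\eta,\end{array}\right.
\end{equation}
\begin{equation}\label{T1b}
{\sf E}_x\mu(t;y)^n=O\left(m_1(t;x,y)V(t)^{n-1}\right),
\end{equation}
\begin{equation}\label{T1c}
\int_0^t{\sf E}_x\mu(s;y)^n\,ds\asymp U(t)V(t)^{n-1}.
\end{equation}
If $V(\infty)<\infty$ or $\eta$ is reversible, the bound in
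{\rm(\ref{T1b})} is the exact order.
\item If $\rho(D)<1$, then
\begin{equation}\label{T1d}
{\sf E}_x\mu(t;y)^n\asymp m_1(t;x,y),\qquad
{\sf E}_x\mu(t)^n\asymp M_1(t;x).
\end{equation}
\end{enumerate}
\end{Thm}

\begin{Thm}\label{T:equiv}
Keep the assumptions of Theorem~{\rm\ref{T:order}}.
\begin{enumerate}
\item If $\rho(D)=1$, then
\begin{equation}\label{T2a}
M_n(t;x)\sim\psi(x)\Phi_n(t),
\end{equation}
\begin{equation}\label{T2b}
\int_0^t|m_n(s;x,y)-\overline m_n(s;x,y)|\,ds
=o\Bigl(\int_0^tm_n(s;x,y)\,ds\Bigr).
\end{equation}
If also {\rm(R)} holds, then $m_n(t;x,y)\sim\overline m_n(t;x,y)$.
\item If $\rho(D)<1$, $n\geq2$ and {\rm(R)} holds, then
\begin{equation}\label{T2c}
m_n(t;x,y)\sim\sum_kc_{n,k}(y)\,m_1(t;x,w_k)\asymp u(t).
\end{equation}
Suppose in addition that $\eta$ is recurrent, and put
$T(t):=\int_t^\infty u(s)\,ds$. Then
\begin{eqnarray}
&M_n(t;x)\sim\sum_kC_{n,k}\,m_1(t;x,w_k)\asymp u(t)
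&\mbox{if }\nu<0,\label{T2d}\\
&{\sf E}_x\mu(t)^n\sim M_1(t;x),\quad M_n(t;x)\asymp(u*T^n)(t)
&\mbox{if }\nu=0.\label{T2e}
\end{eqnarray}
\end{enumerate}
\end{Thm}

The one case absent from Theorem~\ref{T:equiv}, the subcritical total
number for transient $\eta$, is settled in \cite{B15}. The orders in
(\ref{T1a}) depend on the motion alone. Example~3 below shows that
(\ref{T1b}) is not the exact order at all times for every chain, and
that (R) cannot be dropped from the last claim of item~1 of
Theorem~\ref{T:equiv}. In the subcritical regime our formulae reduce
the higher moments to the first ones, which are described by
(\ref{laplace}) and (\ref{subM1}). We do not claim that (R) is needed
there, and in (\ref{T2e}) we obtain only the order of the factorial
moments.

{\sc Proof.} We prove both theorems together. Steps 1--4 apply to an
arbitrary chain, and Steps 5--7 assume (R). For $n\geq2$ we fix $k_0$
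with $\alpha_{k_0}f_{k_0}''(1)>0$. By (\ref{moments}) and induction,
$a_{n,k_0}(s;y)$ and $A_{n,k_0}(s)$ are positive for $s>0$.

{\bf Step 1.} We begin with the upper bounds. Let $\rho(D)\leq1$ and
$\overline V:=1+V$, so that $\overline V\asymp V$. Each $P_\cdot(x,y)$ is
bounded, and $\|P_\cdot(x,y)\|_{2,t}^2\leq C\overline V(t)$ by
(\ref{compare}). We claim that
\begin{equation}\label{upper}
m_n(t;x,y)\leq CP_t(x,y)\overline V(t)^{n-1},\qquad t\geq0.
\end{equation}
This is trivial for $n=1$. If it holds for the orders below $n$, then
\begin{equation}\label{abound}
a_{n,k}(s;y)\leq CP_s(w_k,y)^2\,\overline V(s)^{n-2}.
\end{equation}
Inserting this in (\ref{moments}) and using (\ref{ineq2}) with $z=w_k$,
$B=\{y\}$ and $t_0=0$, we get (\ref{upper}). Hence (\ref{T1b}) holds.

Let $\rho(D)<1$. Then $M_1(\cdot;w_k)$ is bounded and
$P_\cdot(w_k,w_k)$ is integrable. The same induction, based on
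(\ref{ineq1}) with $B=S$, gives
\begin{equation}\label{Abound}
A_{n,k}(s)\leq CM_1(s;w_k)^2,\qquad M_n(t;x)\leq CM_1(t;x).
\end{equation}
Every ordinary moment of a nonnegative integer variable is at least
its mean. This proves (\ref{T1d}). It also shows that (\ref{T1b}) is
exact when $V(\infty)<\infty$.

{\bf Step 2.} Let $\rho(D)=1$. The upper bound in (\ref{T1c}) follows
from (\ref{upper}), and the case $n=1$ follows from
Lemma~\ref{L:ratio}. For $n\geq2$ we have
$$
m_2(t;x,y)\geq c\int_0^tP_{t-s}(x,w_{k_0})P_s(w_{k_0},y)^2\,ds.
$$
By (\ref{compare}) and Lemma~\ref{L:Y}, for large $t$,
$$
\int_0^tm_2(s;x,y)\,ds\geq cU(t/2-2)V(t/2-2)\geq c'U(t)V(t).
$$
For reversible $\eta$, Lemma~\ref{L:R} gives
$m_2(t;x,y)\geq c\,u(t)(V(t-1)-V(1))$, which is of order $u(t)V(t)$.
By H\"older's inequality,
$\int Z^n\geq(\int Z^2)^{n-1}(\int Z)^{2-n}$ for $Z\geq0$ and any
measure. We apply this to $\mu(s;y)$, first with the measure
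${\sf P}_x\otimes ds$ on $[0,t]$, and then with ${\sf P}_x$ at $s=t$.
This yields (\ref{T1c}) and the claim on reversible chains.

{\bf Step 3.} We prove (\ref{T1a}) and (\ref{T2a}). Put $d_n:=2n-1$ for
transient $\eta$ and $d_n:=n-1$ for recurrent $\eta$. In both cases
$d_{i_1}+\ldots+d_{i_r}=d_n+1-r$ whenever $i_1+\ldots+i_r=n$. We show
by induction that
$$
\Phi_n\asymp U^{d_n},\qquad M_n(\cdot;x)=\psi(x)\Phi_n+o(U^{d_n}).
$$
For $n=1$ this is Lemma~\ref{L:ratio}. Let $n\geq2$ and
$S_n:=\frac12\sum_r\binom nr\Phi_r\Phi_{n-r}$. Then
$S_n\asymp U^{d_n-1}$ and $\Phi_n=\sigma u*S_n$. Consequently, for large $t$,
$$
cU(t/2)^{d_n}\leq\Phi_n(t)\leq CU(t)^{d_n},
$$
and $U(t/2)\geq U(t)/2$. The products of three or more factors in
$A_{n,k}$ are $O(U^{d_n-2})$, so $A_{n,k}=\sigma_kS_n+o(U^{d_n-1})$. By
Lemma~\ref{L:ratio} with $p=1$, replacing $P_\cdot(x,w_k)$ by
$\psi(x)\pi(w_k)u$ in (\ref{moments}) makes an error $o(U^{d_n})$. The
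convolution of $u$ with a locally bounded function which is
$o(U^{d_n-1})$ is also $o(U^{d_n})$, because $u\leq1$ and $U\to\infty$.
This completes the induction. Since $d_n$ is strictly increasing,
${\sf E}_x\mu(t)^n\sim M_n(t;x)$. Theorem~\ref{T:order} is proved.

{\bf Step 4.} We prove (\ref{T2b}). For $n=1$ it is contained in
Lemma~\ref{L:ratio}. If $n\geq2$ and $V(\infty)<\infty$, then
$a_{n,k}(\cdot;y)$ is integrable by (\ref{abound}), and
$c_{n,k_0}(y)>0$. It is then enough to apply Lemma~\ref{L:ratio} with
$p=1$ and $\Lambda(ds)=a_{n,k}(s;y)\,ds$.

Let $V(\infty)=\infty$. By (\ref{T1c}), used for all orders up to $n$,
we have $\int_0^tm_n\asymp UV^{n-1}$. So it suffices to show that
\begin{equation}\label{Lp}
\|m_n(\cdot;x,y)-\psi(x)\pi(y)^n\varphi_n\|_{p,t}
=o\left(\|u\|_{p,t}V(t)^{n-1}\right),\qquad p=1,2.
\end{equation}
We use induction, Lemma~\ref{L:ratio} being the base. From (\ref{key})
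and (\ref{rec}) we get $\varphi_r\leq Cu\overline V^{\,r-1}$. Together
with (\ref{upper}), this shows that the $L^2[0,t]$ norms of $\varphi_r$
and $m_r$ are $O(V^{r-1/2})$. Put
$s_n:=\frac12\sum_r\binom nr\varphi_r\varphi_{n-r}$, so that
$\varphi_n=\sigma u*s_n$. By (\ref{upper}), the products of three or
more factors in $a_{n,k}$ have $L^1[0,t]$ norm $O(V^{n-2})$. For the
other terms we use the Cauchy--Schwarz inequality and the induction
hypothesis with $p=2$. We obtain
$$
\|s_n\|_{1,t}=O(V^{n-1}),\qquad
\|a_{n,k}(\cdot;y)-\sigma_k\pi(y)^ns_n\|_{1,t}=o(V^{n-1}).
$$
Now (\ref{Lp}) follows from (\ref{moments}), Lemma~\ref{L:ratio} and
Young's inequality $\|f*g\|_{p,t}\leq\|f\|_{p,t}\|g\|_{1,t}$.

{\bf Step 5.} From now on assume (R) and $n\geq2$, the case $n=1$ being
covered by Lemma~\ref{L:R}. Let $\rho(D)\leq1$ and $V(\infty)<\infty$.
The constants $c_{n,k}(y)$ are finite by (\ref{abound}); for $\nu<0$
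we also use $P_s(w_k,y)\leq Ce^{\nu s}$. For fixed $t_0$, relation
(\ref{shift}) gives
$$
\int_0^{t_0}P_{t-s}(x,w_k)a_{n,k}(s;y)\,ds=P_t(x,w_k)
\Bigl(\int_0^{t_0}e^{-\nu s}a_{n,k}(s;y)\,ds+o(1)\Bigr).
$$
By (\ref{abound}) and (\ref{ineq2}), the integral over $[t_0,t]$ is at
most $$CP_t(x,y)\|P_\cdot(w_k,y)\|_{L^2[t_0,\infty)},$$ and this norm
tends to $0$ as $t_0\to\infty$. Since $P_t(x,y)$ and all $P_t(x,w_k)$
are of order $u(t)$, and $c_{n,k_0}(y)>0$, we arrive at (\ref{T2c}).
In the critical case Lemma~\ref{L:R} turns this relation into
$m_n\sim\overline m_n$.

{\bf Step 6.} Let $\rho(D)=1$ and $V(\infty)=\infty$. Denote by
$\mathcal L$ the class of continuous, nonnegative, eventually positive
functions with $f(t-s)/f(t)\to1$ for each $s\geq0$. This convergence
is automatically locally uniform \cite[Theorem 1.2.1]{BGT}. The class
contains $u$ and is closed under sums and products.

Suppose that $f,g\in\mathcal L$ have infinite integrals. Then
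$f+g=o(f*g)$, since $\liminf(f*g)/f\geq\int_0^{t_0}g$ for every $t_0$,
and likewise with $f,g$ interchanged. If $f_1,g_1$ are locally bounded,
$f_1/f\to a$ and $g_1/g\to b$, then
\begin{equation}\label{conv}
(f_1*g_1)/(f*g)\to ab.
\end{equation}
Indeed, the parts of both integrals within distance $t_0$ of the
endpoints are $O(f(t)+g(t))$. On the rest, the ratio of the integrands
is close to $ab$ when $t_0$ is large. Taking a shift of $f$ as $f_1$,
we see that $f*g\in\mathcal L$.

It follows by induction that $\varphi_n\in\mathcal L$ and
$u+s_n=o(\varphi_n)$ for $n\geq2$. Indeed, the hypothesis for lower
orders gives $s_n\in\mathcal L$ and $s_n\geq cu^2$ eventually, so $s_n$
has infinite integral. In particular,
$\varphi_i\varphi_j=o(\varphi_{i+j})$. Hence any product of three or more
of the $\varphi_i$ whose indices sum to $n$ is $o(s_n)$. If
$m_r\sim\overline m_r$ for $r<n$, then
$a_{n,k}(\cdot;y)/s_n\to\sigma_k\pi(y)^n$. By (\ref{moments}),
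Lemma~\ref{L:R} and (\ref{conv}), we get $m_n\sim\overline m_n$.

{\bf Step 7.} Let $\rho(D)<1$ and let $\eta$ be recurrent. By
(\ref{subM1}) and Lemma~\ref{L:R}, $M_1(t;x)\asymp T(t)\to0$. By
(\ref{Abound}) and (\ref{ineq1}),
$$
\int_{t_0}^tP_{t-s}(x,w_k)A_{n,k}(s)\,ds\leq
CM_1(t;x)\sup_{s\geq t_0}M_1(s;w_k).
$$
The integral over $[0,t_0]$ is handled as in Step~5. If $\nu<0$, then
$T\asymp u$ by (\ref{shift}). So $A_{n,k}(s)\leq Ce^{2\nu s}$, the
constants $C_{n,k}$ are finite, and (\ref{T2d}) follows. If $\nu=0$,
then $u,T\in\mathcal L$ and $u=o(T)$. Hence $M_n=o(M_1)$ for $n\geq2$,
which is the first relation in (\ref{T2e}).

For the second relation put $T_1:=T$ and $T_r:=u*T^r$ for $r\geq2$. We
have $P_t(x,y)\leq Cu(t)$ and $M_1(t;x)\leq CT(t)$ for all $t\geq0$. If
$i_1+\ldots+i_r=n$ with $r\geq2$, then H\"older's inequality and
(\ref{hardy}) give
$$
u*(T_{i_1}\cdots T_{i_r})\leq\prod_{j=1}^r
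\left(u*T_{i_j}^{\,n/i_j}\right)^{i_j/n}\leq CT_n.
$$
So $M_n(\cdot;x)\leq CT_n$ by (\ref{moments}) and induction.

Conversely, suppose that $M_{n-1}(s;w_{k_0})\geq cT(s)^{n-1}$ for
$s\geq t_0$, which is true for $n=2$. Then
$M_n(t;x)\geq c\int_{t_0}^{t-1}u(t-s)T(s)^n\,ds$. The two omitted parts
of $T_n(t)$ are $O(u(t))$ and $O(T(t)^n)$. They are dominated, up to a
constant, by the integrals over $[t_0,t_0+1]$ and $[t-2,t-1]$. Hence
$M_n(t;x)\geq cT_n(t)\geq c'T(t)^n$ for large $t$, and the induction
continues. This finishes the proof of Theorem~\ref{T:equiv}. $\square$

\section{Applications}\label{s:appl}

We first note a consequence of Theorem~\ref{T:order} for survival
probabilities. Suppose that the offspring variances are finite. By
Markov's inequality and the Cauchy--Schwarz inequality, every
subcritical CBP satisfies
$$
{\sf P}_x(\mu(t;y)>0)\asymp m_1(t;x,y),\qquad
{\sf P}_x(\mu(t)>0)\asymp M_1(t;x).
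$$
Every critical CBP satisfies
${\sf P}_x(\mu(t;y)>0)\geq c\,m_1(t;x,y)/V(t)$ for large $t$.

\emph{Example 1.} Let $\rho(D)=1$. Denote by $p(t)$ the return
probability of $\eta$ at $w$, and by $G_\lambda$ its Laplace transform.
We have $1/G_\lambda=(\lambda-q(w,w))(1-{\sf E}_we^{-\lambda\tau})$.
Hence $1/G_\lambda-1/G_0\asymp\lambda\ell(1/\lambda)$ as
$\lambda\downarrow0$, where $1/G_0=0$ for recurrent $\eta$. Thus, for any
set of catalysts,
$$
U(t)\asymp\left(1/G_{1/t}-1/G_0\right)^{-1}.
$$
Suppose that $p(t)\asymp t^{-\theta}$ with $\theta\in(0,1)\cup(1,2)$, and
put $\chi:=|\theta-1|$. Then $U(t)\asymp t^\chi$. So $M_n(t;x)$ is of order
$t^{\chi(n-1)}$ for $\theta<1$ and $t^{\chi(2n-1)}$ for $\theta>1$. If
$\eta$ is reversible, the monotonicity of $u$ gives
$u(t)\asymp t^{\chi-1}$, and
$$
{\sf E}_x\mu(t;y)^n\asymp\left\{\begin{array}{ll}
t^{\chi-1},&\chi<1/2,\\
t^{-1/2}(\log t)^{n-1},&\chi=1/2,\\
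t^{\chi-1+(2\chi-1)(n-1)},&\chi>1/2.\end{array}\right.
$$
For $\theta=1$ and $\theta=2$ one finds $U\asymp\log t$ and
$U\asymp t/\log t$, respectively. These rates agree with those of
\cite{ABY98,RY20} for symmetric lattice walks with one catalyst. Here
they need only a two-sided estimate of one return probability.

\emph{Example 2.} Let $\rho(D)=1$ and let $U$ vary regularly with index
$\chi\in[0,1]$. Karamata's Tauberian theorem \cite[Theorem 1.7.1]{BGT}
gives
$$
u*U^d\sim\frac{\Gamma(1+\chi)\Gamma(1+d\chi)}{\Gamma(1+(d+1)\chi)}\,U^{d+1},
\qquad d\geq0.
$$
Suppose that $M_1(t;w)\sim\kappa_1U(t)^{d_1}$, with $d_n$ as in Step~3.
This holds for every transient chain, with $\kappa_1=\kappa$. It holds
for a recurrent chain with $N=1$, since then $M_1\equiv1$. It also holds
for every positive recurrent chain, since $Y$ is then positive
recurrent by Lemma~\ref{L:Y}. By (\ref{T2a}),
$M_n(t;x)\sim\psi(x)\kappa_nU(t)^{d_n}$, where
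$$
\kappa_n=\frac{\sigma\,\Gamma(1+\chi)\Gamma(1+(d_n-1)\chi)}
{2\,\Gamma(1+d_n\chi)}\sum_{r=1}^{n-1}\binom nr\kappa_r\kappa_{n-r}.
$$
In the positive recurrent case $M_n(t;x)/t^{n-1}$ thus has a positive
limit, whereas \cite{B15} gives only $M_n(t;x)=o(t^{2n-1})$.

\emph{Example 3.} We construct a critical CBP with $V(\infty)=\infty$, a
state $x$ and times $t_j\to\infty$ such that
\begin{equation}\label{counter}
{\sf E}_w\mu(t_j;w)^2=O(u(t_j)),\qquad
\limsup_{j\to\infty}\frac{m_1(t_j;x,w)}{\overline m_1(t_j;x,w)}<1.
\end{equation}
Take $N=1$, $\alpha_1=1/2$, $\beta_1=2$, $f_1(s)=(1+s^2)/2$ and
$q(w,w)=-1$. The chain $\eta$ will be recurrent. Then $X=Y=\eta$,
$\psi\equiv1$ and $m_2(\cdot;w,w)=u*u^2$.

On leaving $w$, the chain enters loop number $j$ with probability
$\varepsilon_j-\varepsilon_{j+1}$, where $\varepsilon_1=1$ and
$0<\varepsilon_{j+1}\leq\varepsilon_j/2$. The loop is a finite directed
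path back to $w$, and its traversal time $\zeta_j$ has a gamma law with
mean $t_j-1$. We give it so many states that
${\sf P}(|\zeta_j-t_j+1|>1/2)\leq\varepsilon_j/t_j$. Let $u_j(t)$ be the
probability of being at $w$ at time $t$ having used only loops with
numbers less than $j$, and put $u_j(t):=0$ for $t<0$. This function
decays exponentially and depends only on
$\varepsilon_1,\ldots,\varepsilon_j$ and the first $j-1$ loops.

Start with $t_1=1000$. For $j\geq2$, first take $\varepsilon_j$ so small
that $\int_0^\infty u_j^2\geq j$. This is possible because, as
$\varepsilon_j\downarrow0$, the function $u_j$ increases to the return
probability of a finite irreducible chain. Then take $t_j\geq t_{j-1}+1$
so large that $(u_j*u_j)(t_j)\leq\varepsilon_j$ and
${\sf E}u_j(t_j-\zeta_1)\leq\varepsilon_j/j$. Since $u\geq u_j$, we have
$V(\infty)=\infty$.

Suppose that the chain is at $w$ at a time $s\leq t_j$ and has used a
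loop with number at least $j$. Either the first such loop took less
than $t_j-2$, or $s\geq t_j-2$ and that loop was entered by time $2$. Hence
$$
0\leq u(s)-u_j(s)\leq\varepsilon_j/t_j+2\varepsilon_j{\bf I}(s\geq t_j-2),
\qquad s\leq t_j.
$$
Since $u\leq1$, it follows that
$$
(u*u^2)(t_j)\leq(u_j*u_j)(t_j)+2\int_0^{t_j}(u-u_j)\leq11\varepsilon_j.
$$
On the other hand, the chain may enter loop $j$ by time $1/2$, traverse
it in a time within $1/2$ of the mean, and then stay at $w$ for a time
$3/2$. Therefore
$$
u(t_j)\geq(1-e^{-1/2})\cdot\frac{\varepsilon_j}2\cdot0.999\cdot e^{-3/2}
\geq\frac{\varepsilon_j}{25}.
$$
This proves the first relation in (\ref{counter}). If $x$ is the first
state of loop $1$, then
$$
m_1(t_j;x,w)={\sf E}u(t_j-\zeta_1)\leq
\varepsilon_j\left(1/j+1/t_j+2{\sf P}(\zeta_1\leq2)\right).
$$
As ${\sf P}(\zeta_1\leq2)\leq1/1000$ and $\overline m_1(\cdot;x,w)=u$, the
upper limit in (\ref{counter}) is at most $1/20$. Thus, for a general
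chain, the time averages in (\ref{T1c}) and (\ref{T2b}) cannot be
removed.

\end{document}
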